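\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\newtheorem*{CCC}{Theorem C}
\newtheorem*{DDD}{Theorem D}
\newtheorem*{EEE}{Theorem E}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\na{\nabla}
\renewcommand\phi\varphi
\newcommand\X[1]{\chi_{\{#1\}}}

\title[Contact points with Lipschitz data]{Sharp growth and regularity at contact points of a two-phase free boundary with Lipschitz data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimizers of
$$J(u)=\int_{B_1^+}|\na u|^2+\Lambda\X{u>0},\qquad B_1^+\subset\R^n,\ n\ge2,$$
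whose datum on $\{x_1=0\}$ is $\alpha_+x_2^+-\alpha_-x_2^-$ to first order. We assume neither linear growth nor non-tangential contact. We show that either $u$ grows linearly at the origin, which requires $0<\alpha_+^2-\alpha_-^2\le\Lambda$, or its leading term is
$$\frac{\alpha_+-\alpha_-}{\pi}\,x_1\log\frac1{|x|}\quad(\alpha_+\ne\alpha_-),\qquad -x_1\Big(\frac{3\alpha\Lambda}{2\pi}\log\frac1{|x|}\Big)^{1/3}\quad(\alpha_\pm=\alpha).$$
For the model datum and $0<\alpha_+^2-\alpha_-^2<\Lambda$, at all contact points of linear growth outside a set of dimension at most $n-3$, the free boundary approaches one of two explicit planes $x_2=\pm\gamma x_1$ at a power rate. The exceptional set is empty if $n=2$ or if $\gamma$ is small.
\end{abstract}
\maketitle

\section{Introduction}

We consider minimizers of the Alt--Caffarelli--Friedman functional \cite{AC,ACF}
$$\int_{B_1^+}|\na u|^2+\lambda_+^2\X{u>0}+\lambda_-^2\X{u\le0},\qquad \Lambda=\lambda_+^2-\lambda_-^2>0,$$
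near a point where the free boundary $\partial\{u>0\}$ meets the fixed boundary $\{x_1=0\}$. Minimizers are Lipschitz in the interior, but need not be so up to a Dirichlet boundary \cite{G}; see \cite{FG} for boundary continuity. If the datum vanishes together with its gradient, the contact is tangential \cite{KKS,MS}. For one phase and zero datum the free boundary is $C^{1,1/2}$ \cite{CLS}.

Karakhanyan and Shahgholian \cite{KS} studied data of the form $\alpha_+x_2^+-\alpha_-x_2^-+o(|x|)$. Under hypotheses that force linear growth, their main theorem says that the free boundary is tangent, with some modulus of continuity, to one of the planes $x_2=\pm\gamma x_1$, where
\begin{equation}\label{gamma}
\gamma=\sqrt{\frac{\Lambda}{\alpha_+^2-\alpha_-^2}-1}.
\end{equation}
It covers two phases if $n=2$ and one phase if $n\ge3$. They left open the two-phase problem for $n\geq 3$, and the question of when the growth is linear.

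We determine the growth at a contact point for all $n$ and all values of the parameters. We replace the modulus of continuity by a power of $|x|$ when $\gamma>0$. For two phases in every dimension we prove the tangency to $x_2=\pm\gamma x_1$ at every contact point of linear growth if $\gamma$ is small. For arbitrary $\gamma$ and the model datum we prove it outside a set of codimension at least one in $\{x_1=x_2=0\}$. We do not prove that this set is always empty; see Remark \ref{rem-open}.

Several methods are borrowed. Following a harmonic projection of $u$ through the scales is an idea of Andersson, Shahgholian and Weiss \cite{ASW}. The linearization follows De Silva \cite{D} and De Silva, Ferrari and Salsa \cite{DFS}. Our comparison principle is an instance of the classical calibration method (see \cite{ABD}). Turning a half-plane about its edge is familiar from the boundary theory of minimal surfaces \cite{HS}.

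\subsection{Plan of the paper}
Section 2 explains the growth rates informally and Section 3 states the results. Section 4 contains the quoted facts and the barriers. The growth is determined in Section 5. Section 6 treats the linearized problem, which is used in Sections 7 and 8 to classify homogeneous solutions and to obtain rates. Sections 9 and 10 deal with the whole contact set.

\subsection{Notations}
\begin{tabbing}
$B_r^+,\ S_r^+,\ B_r'$\hspace{1cm}\=$B_r\cap\R^n_+$, \ $\partial B_r\cap\R^n_+$, \ $B_r\cap\Pi$, where $\R^n_+=\{x_1>0\}$,\\
$\Pi,\ \Pi_0$\>$\{x_1=0\}$, \ the edge $\{x_1=x_2=0\}$,\\
$\rho,\ \vartheta,\ x''$\>$x_1=\rho\sin\vartheta$, \ $x_2=\rho\cos\vartheta$, \ $x''=(x_3,\dots,x_n)$,\\
$\Gamma(u),\ u_r$\>$\partial\{u>0\}\cap\R^n_+$, \ $u_r(x)=u(rx)/r$,\\
$F_{a,b},\ F$\>$F_{a,b}(t)=at^+-bt^-$, \ $F=F_{\alpha_+,\alpha_-}$,\\
$\ell_k,\ V_k$\>$\ell_k=x_2+kx_1$, \ $V_k=F(\ell_k)$,\\
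$D,\ s(k)$\>$D=\alpha_+^2-\alpha_-^2$, \ $s(k)=\Lambda-D(1+k^2)$.
\end{tabbing}

\subsection{Problem set-up}
Fix $\Lambda>0$, $\kappa\in(0,1]$ and $\alpha_\pm\ge0$ with $\alpha_++\alpha_->0$. Up to a constant the functional is
$$J(u,U)=\int_U|\na u|^2+\Lambda\X{u>0}.$$
We call $u\in H^1(U)$ a minimizer in $U$ if $J(u,U)\le J(v,U)$ whenever $v-u\in H^1_0(U)$.

\begin{defn}\
\begin{itemize}
\item[$\bf1^\circ$] $\mathcal P(K)$ is the class of minimizers in $B_1^+$ with trace $F(x_2)+g$ on $B_1'$, where $g$ is Lipschitz in $B_1^+$, $g(0)=0$ and $|\na g(x)|\le K|x|^\kappa$.
\item[$\bf2^\circ$] A function $u$ is \textbf{$\e$-close} to $\ell$ on a set if $F(\ell-\e)\le u\le F(\ell+\e)$ there.
\end{itemize}
\end{defn}

If $u\in\mathcal P(K)$ and $r\le1$, then $u_r\in\mathcal P(Kr^\kappa)$. In Theorems C, D, E and Corollary \ref{trap} the case $\alpha_-=0$ is understood as a one-phase problem:
\begin{equation}\label{onephase}
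\text{if }\alpha_-=0,\text{ then }u\ge0\text{ and }g=0\text{ on }B_1'\cap\{x_2\le0\}.
\end{equation}
(A positive $g$ on that set could create a second sheet of $\Gamma(u)$ along $\Pi$.) With this convention every $u\in\mathcal P(K)$ is $CK$-close to $x_2$ on $B_1'$, provided $\alpha_+>0$.

\subsection{Blow-up limits and global solutions}
A \emph{blow-up} of $u$ is a locally uniform limit of $u_{r_j}$ with $r_j\downarrow0$. We say that $u$ has \emph{linear growth} if $|u(x)|\le C|x|$ near the origin.

We denote by $\mathcal H$ the class of functions that are homogeneous of degree one, minimize $J$ in every $B_R^+$, and equal $F(x_2)$ on $\Pi$. In contrast with \cite{KS}, the bound $|u|\le C(x_1+|x_2|)$ is not required. When $0<D\le\Lambda$ the zeros of $s$ are $\pm\gamma$, and as in \cite{KS} we write
$$v_S=V_{-\gamma},\qquad v_L=V_\gamma .$$

\section{Growth at a contact point: a heuristic discussion}

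Nothing in this section is used in the proofs. Suppose that $u\approx mx_1$ at scale $r=e^{-t}$, with $|m|$ large. The free boundary then lies in a thin layer along $\Pi$, and $u$ is harmonic above it. The corner of the datum should drive $m$ as it does for a harmonic function, so that $dm/dt\approx(\alpha_+-\alpha_-)/\pi$.

If $\alpha_\pm=\alpha$ there is no corner, but the layer creates one. For $m<0$ the slope inside the layer is $\sqrt{m^2+\Lambda}$. Seen from above, the datum on $\{x_2>0\}$ is therefore multiplied by $|m|/\sqrt{m^2+\Lambda}$. This gives $dm/dt\approx-\alpha\Lambda/(2\pi m^2)$, which explains the cube root.

For bounded $m$ the relevant objects are the wedges $V_k$. They are supersolutions for $|k|<\gamma$ and subsolutions for $|k|>\gamma$. So as $r\downarrow0$ we expect $v_S$ to attract, and $v_L$ to separate its basin from the logarithmic regime.

\section{Main results}

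Our first result has no hypothesis on the free boundary.

\begin{AAA}
Let $n\ge2$ and $u\in\mathcal P(K)$. There is a function $m(r)$ such that
$$|u(x)-m(|x|)\,x_1|\le C|x|,\qquad x\in B_{1/2}^+ .$$
Either $u$ has linear growth or, as $r\downarrow0$,
\begin{equation}\label{rates}
m(r)=(1+o(1))\begin{cases}\dfrac{\alpha_+-\alpha_-}{\pi}\log\dfrac1r&\text{if }\alpha_+\ne\alpha_-,\\[3mm]
-\Big(\dfrac{3\alpha\Lambda}{2\pi}\log\dfrac1r\Big)^{1/3}&\text{if }\alpha_+=\alpha_-=\alpha.\end{cases}
\end{equation}
Minimizers of linear growth exist if and only if $0<D\le\Lambda$.
\end{AAA}

When \eqref{rates} holds, $\Gamma(u)\subset\{x_1\le C|x|/|m(|x|)|\}$ near the origin. Hence a single sequence of zeros of $u$ tending to $0$ non-tangentially implies linear growth. For two phases, \cite[Theorem A]{KS} imposes a condition at every scale. The second line of \eqref{rates} applies to every $C^{1,\kappa}$ datum at a zero where its tangential gradient does not vanish.

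In the remaining theorems $n\ge2$ and $0<D\le\Lambda$.

\begin{BBB}
There is $\gamma_0=\gamma_0(n,\alpha_\pm)>0$ with the following property. Every $u\in\mathcal H$ satisfies $u\ge v_S$, and $u\in\{v_S,v_L\}$ in each of these cases:
\begin{itemize}
\item[$\bf1^\circ$] $u$ depends only on $x_1$ and $x_2$;
\item[$\bf2^\circ$] $u-v_L$ does not change sign;
\item[$\bf3^\circ$] $\gamma<\gamma_0$.
\end{itemize}
\end{BBB}

Case $\bf1^\circ$ is in \cite{KS}. We call a contact point \emph{regular} if some blow-up there is $v_S$ or $v_L$, and \emph{logarithmic} if \eqref{rates} holds. The exponents $\mu_S,\mu_L>1$ in the next theorem come from an ordinary differential equation; see \eqref{mu}.

\begin{CCC}
Let $u\in\mathcal P(K)$ have the blow-up $V_k$, where $k=\pm\gamma$. Then this is its only blow-up.
\begin{itemize}
\item[$\bf1^\circ$] Let $\gamma>0$, $0<\beta\le\kappa$ and $\beta<\mu-1$, where $\mu=\mu_S$ if $k=-\gamma$ and $\mu=\mu_L$ if $k=\gamma$. Then near the origin
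\begin{equation}\label{power}
F(\ell_k-C|x|^{1+\beta})\le u\le F(\ell_k+C|x|^{1+\beta}).
\end{equation}
In particular $|x_2+kx_1|\le C|x|^{1+\beta}$ on $\Gamma(u)$ near the origin. If $\gamma=0$, the same holds with $o(|x|)$ in place of $C|x|^{1+\beta}$.
\item[$\bf2^\circ$] If $k=-\gamma<0$ and $g=0$, then near the origin $\overline{\Gamma(u)}$ is a $C^{1,\beta'}$ hypersurface with boundary $\Pi_0$, for some $\beta'>0$.
\end{itemize}
\end{CCC}

Together, these results describe the contact set.

\begin{DDD}
Let $u\in\mathcal P(K)$.
\begin{itemize}
\item[$\bf1^\circ$] If $n=2$ or $\gamma<\gamma_0$, the origin is either regular or logarithmic.
\item[$\bf2^\circ$] If $n\ge3$, $g=0$ and $\gamma$ is arbitrary, the points of $\Pi_0\cap B_1$ that are neither regular nor logarithmic form a set of Hausdorff dimension at most $n-3$.
\end{itemize}
\end{DDD}

Finally, the type of contact can sometimes be read off from the data on $S_1^+$.

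\begin{EEE}
Let $u\in\mathcal P(0)$. If $\gamma>0$ and $u\le V_k$ on $S_1^+$ for some $k<\gamma$, then every point of $\Pi_0\cap B_1$ is regular with blow-up $v_S$. If $u\ge V_k$ on $S_1^+$ for some $k>\gamma$, then every point of $\Pi_0\cap B_1$ is logarithmic.
\end{EEE}

\begin{remark}\label{rem-open}
Proposition 7.2 of \cite{KS} states that $v_S\le u\le v_L$ for global solutions with $|u|\le C(x_1+|x_2|)$. The step from there to $u\in\{v_S,v_L\}$ for homogeneous $u$ is the one left open in \cite{KS} for two phases and $n\ge3$, and Theorem B $\bf2^\circ$ supplies it for all $\gamma$. However, the argument for $u\le v_L$ uses a growth bound for the largest minimizers in $B_R^+$, uniform in $R$, which we could not verify. We therefore do not use that proposition, and we do not claim that $\mathcal H=\{v_S,v_L\}$ when $n\ge3$ and $\gamma\ge\gamma_0$.
\end{remark}

\section{Technicalities}

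\subsection{Known facts}\label{facts}
Minimizers are locally Lipschitz, subharmonic, and harmonic in $\{u\ne0\}$ \cite{ACF}. If $\xi\in C_0^\infty(B_1)$ vanishes on $\Pi$, the flow of $\xi e_i$ preserves the boundary values. So a minimizer in $B_1^+$ satisfies
\begin{equation}\label{inner}
\int_{B_1^+}\big(|\na u|^2+\Lambda\X{u>0}\big)\partial_i\xi-2\,\partial_iu\,\na u\cdot\na\xi=0 .
\end{equation}
In particular, if $\alpha_+>0$, then $V_k$ can be a minimizer only when $s(k)=0$. If $h$ is the harmonic replacement of $u$ in $U$, then
\begin{equation}\label{replace}
\int_U|\na(u-h)|^2\le\Lambda\,\big|U\cap\{h>0\ge u\}\big|\le\Lambda|U|.
\end{equation}
We use the following standard facts.

\smallskip
(F1) \emph{H\"older estimate.} If $u\in\mathcal P(K)$, $M\in\R$ and $v=u-Mx_1$, then
$$\|v\|_{C^{0,1/2}(B_{1/2}^+)}\le C(n,\alpha_\pm,\Lambda)\big(1+K+\|\na v\|_{L^2(B_1^+)}\big).$$
This is Morrey's argument (compare \cite[Proposition 4.3]{KS}). It uses only the Lipschitz trace and the bound by $\Lambda|U|$ in \eqref{replace}, and subtracting $Mx_1$ affects neither.

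\smallskip
(F2) \emph{Compactness.} Let $u_j\in\mathcal P(K_j)$ be bounded in $H^1$, with $K_j\to0$ and parameters $\Lambda_j\to\Lambda$. Then a subsequence converges in each $B_r^+$, $r<1$, uniformly, in $H^1$ and in energy, to a minimizer with $g=0$; see \cite[Theorem 3.1]{KKS} and \cite[Chapter 6]{V}.

\smallskip
(F3) \emph{Weiss' formula} \cite{W1,W2}. If $g=0$ and $z\in\Pi_0$, then
$$W(r,u,z)=r^{-n}J(u,B_r^+(z))-r^{-n-1}\int_{S_r^+(z)}u^2$$
is nondecreasing in $r$. It is constant if and only if $u$ is homogeneous of degree one about $z$.

\smallskip
(F4) \emph{Flat free boundaries.} Let $a>b\ge0$ and let $\ell$ be linear with $(a^2-b^2)|\na\ell|^2=\Lambda$. Let $u$ be a minimizer in the full ball $B_1$ with $F_{a,b}(\ell-\e)\le u\le F_{a,b}(\ell+\e)$, $\e$ small. Then in $B_{1/2}$ the free boundary is a graph over $\{\ell=0\}$ with $C^{1,\beta_0}$ norm at most $C\e$. The functions $u-a\ell$ and $u-b\ell$ obey the same bound on the respective sides, and $|\na u^+|^2-|\na u^-|^2=\Lambda$ on the graph. For fixed $b$ the constants are locally uniform in $a$ and $\ell$. Since minimizers are viscosity solutions \cite{CS}, this is the result of iterating the improvement of flatness in \cite[Lemma 4.1]{D} and \cite[Section 5]{DFS}.

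\smallskip
(F5) \emph{Uniform convergence implies closeness.} Assume $D>0$ and \eqref{onephase}. If minimizers $u_j$ converge to $V_k$ uniformly in $B_2^+$, then they are $o(1)$-close to $\ell_k$ in $B_1^+$. This is clear if $\alpha_->0$. If $\alpha_-=0$, extend $u_j$ by zero across $\Pi\cap\{x_2<0\}$ and use non-degeneracy: $u_j(x)=0$ whenever $\sup_{B_r(x)}u_j\le cr$. Its proof needs only competitors $0\le v\le u_j$, so it applies to the extension \cite[Lemma 3.4]{AC}, \cite[Chapter 4]{V}.

\smallskip
(F6) A nonnegative subharmonic function in $\R^n_+$ that is homogeneous of degree one and vanishes continuously on $\Pi$ is a multiple of $x_1$. Indeed, $x_1$ is the first Dirichlet eigenfunction of $S_1^+$.

\subsection{A comparison principle}

\begin{lemma}\label{comp}
Let $u$ be a minimizer in a bounded Lipschitz domain $U$. Let $a>0$, $b\ge0$, $\phi\in C^2(\overline U)$ and $V=F_{a,b}(\phi)$.
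\begin{itemize}
\item[$\bf1^\circ$] If $\Delta\phi\le0$, $u\le V$ on $\partial U$, and $(a^2-b^2)|\na\phi|^2<\Lambda$ in $\{u>0\ge\phi\}$, then $u\le V$ in $U$.
\item[$\bf2^\circ$] If $\Delta\phi\ge0$, $u\ge V$ on $\partial U$, and $(a^2-b^2)|\na\phi|^2>\Lambda$ in $\{u\le0<\phi\}$, then $u\ge V$ in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\in H^1(U)$ let $c_v=a$ on $\{v>0\}$ and $c_v=b$ on $\{v\le0\}$. Put $Q=\Lambda-(a^2-b^2)|\na\phi|^2$. Expanding the square gives
\begin{equation}\label{calib}
|\na v|^2+\Lambda\X{v>0}=|\na v-c_v\na\phi|^2+2\na\phi\cdot\na F_{a,b}(v)+Q\X{v>0}-b^2|\na\phi|^2 .
\end{equation}
The square vanishes a.e.\ for $v=V$. In case $\bf1^\circ$ take $v=\min(u,V)$ and integrate by parts:
$$0\ge J(u)-J(v)=\int_{\{u>V\}}|\na u-c_u\na\phi|^2-2\int_U\Delta\phi\,\big(F_{a,b}(u)-F_{a,b}(v)\big)+\int_{\{u>0\ge\phi\}}Q .$$
All three terms are nonnegative, so they vanish. Hence $\{u>0\ge\phi\}$ is a null set. It follows that $c_u=c_V$, and so $\na u=\na V$, a.e.\ in $\{u>V\}$. Thus $(u-V)^+=0$. Case $\bf2^\circ$ is the same with $v=\max(u,V)$.
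\end{proof}

With $\phi=\ell_{\pm\gamma}$ and $(a,b)=(\alpha_+,\alpha_-)$ we have $Q=0$, and \eqref{calib} shows that $v_S,v_L\in\mathcal H$.

\subsection{Turning the wedge}
In this subsection $D>0$. We use the function
$$h_1(x)=1-|x+e_1|^{-n}.$$
On $\overline{B_1^+}$ it is nonnegative and superharmonic and has no critical point. It is bounded away from zero on $S_1^+$, and $h_1=nx_1+O(|x|^2)$.

\begin{lemma}\label{step}
Given $k_0$, there is $N=N(n,\alpha_\pm,k_0)$ with the following property. Let $u$ be a minimizer in $B_1^+$, $|k|\le k_0$, $\sigma\ge0$ and $0<N\e\le\min(1,|s(k)|)$.
\begin{itemize}
\item[$\bf1^\circ$] If $s(k)>0$, $u\le F(\ell_k+\e)$ in $B_1^+$ and $u\le F(x_2+\sigma)$ on $B_1'$, then
$$u\le F(\ell_{k-\e}+\sigma+N\e|x|^2)\quad\text{in }B_{1/N}^+.$$
\item[$\bf2^\circ$] If $s(k)<0$, $u\ge F(\ell_k-\e)$ in $B_1^+$ and $u\ge F(x_2-\sigma)$ on $B_1'$, then
$$u\ge F(\ell_{k+\e}-\sigma-N\e|x|^2)\quad\text{in }B_{1/N}^+.$$
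\end{itemize}
\end{lemma}

\begin{proof}
We prove $\bf1^\circ$. For $\bf2^\circ$, change the signs of $\e,\delta,\sigma$ and use Lemma \ref{comp} $\bf2^\circ$. Let $\delta=M\e$, with $M$ fixed below. Choosing $N$ last, we can make $\delta/\min(1,s(k))$ as small as we wish.

\emph{Step 1: a gain in the interior.} Let $L=\ell_k+\e$, $\tau=1/(8+8k_0)$ and $y=(2\tau,-2k\tau-\e,0,\dots,0)$. Then $L(y)=0$ and $B=B_\tau(y)\subset B_{1/2}\cap\{x_1>\tau\}$. With $\lambda=\tau|\na L|$ put
$$q=-\frac L2-\frac{L^2}{2\lambda}+\frac\lambda{2n}\Big(\frac{|x-y|^2}{\tau^2}-1\Big).$$
This function is harmonic and $q(y)=-\lambda/(2n)$. Since $|L|\le\lambda$ in $B$, we have $q\ge-L^+$ on $\partial B$.

Take $\phi=L+\delta q$, $a=\alpha_+/(1-\delta)$ and $b=\alpha_-$. On $\partial B$,
$$F_{a,b}(\phi)\ge F_{a,b}(L-\delta L^+)=F(L)\ge u.$$
Moreover $(a^2-b^2)|\na\phi|^2=D(1+k^2)+O(\delta)<\Lambda$. By Lemma \ref{comp},
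$u\le F_{a,b}(\phi)=F\big(\phi+\frac\delta{1-\delta}\phi^+\big)$ in $B$. Hence there are $r\in(0,\tau)$ and $c_1>0$, depending only on $n$ and $k_0$, such that
$$u\le F(\ell_k+\e-c_1\delta)\quad\text{in }\overline{B_r(y)}.$$

\emph{Step 2: propagation to the origin.} Let $G>0$ be the Green function of $B_1^+$ with pole $y$, and let $U=B_1^+\setminus\overline{B_r(y)}$. By odd reflection $G$ is smooth in $\overline U$, and $\partial_1G(0)\ge c>0$. Put $h=G-c_2h_1$, with $c_2>0$ so small that $h\ge c_3x_1-C|x|^2$ in $B_\tau^+$ for some $c_3>0$. Then $\Delta h\ge0$ in $U$, $h\le0$ on $B_1'$, and $h\le-c<0$ on $S_1^+$.

Fix $c_4>0$ with $c_4h\le c_1/2$ in $U$ and let $\phi=\ell_k+\sigma-c_4\delta h$. If $M$ is large, then $u\le F(\phi)$ on all three parts of $\partial U$, and $c_3c_4M\ge1$. Again $D|\na\phi|^2=D(1+k^2)+O(\delta)<\Lambda$. So $u\le F(\phi)$ in $U$, which gives the claim.
\end{proof}

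\begin{corollary}\label{trap}
Let $k,\e$ be as in Lemma \ref{step}, and let $u\in\mathcal P(K)$ with $K\le c\e$, where $c=c(n,\alpha_\pm,k_0)$ is small. If $s(k)>0$ and $u\le F(\ell_k+\e)$ in $B_1^+$, then all blow-ups of $u$ lie below $V_k$. If $s(k)<0$ and $u\ge F(\ell_k-\e)$ in $B_1^+$, then they lie above $V_k$.
\end{corollary}

\begin{proof}
Let $\theta=1/(2N)$ and $p=\max(3/4,\theta^\kappa)<1$. In the first case Lemma \ref{step} gives
$$u_\theta\le F(\ell_k+CK/\theta+\e/2)\le F(\ell_k+p\e)\quad\text{in }B_1^+,$$
and $u_\theta\in\mathcal P(cp\e)$. By induction $u_{\theta^j}\le F(\ell_k+p^j\e)$ in $B_1^+$, so $u\le F(\ell_k+o(|x|))$. The second case is the same.
\end{proof}

\section{Proof of Theorem A}

\subsection{The projection onto $x_1$}
Fix a smooth nonincreasing function $\eta=\eta(|x|)$, constant near $0$ and compactly supported in $B_1$. Put $\zeta=-\eta'/|x|$ and $\xi=x_1\eta$, and normalize $\eta$ by $\int_{B_1^+}x_1^2\zeta=1$. If $\omega_n$ is the volume of the unit ball, polar coordinates give
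\begin{equation}\label{pi}
\int_\Pi x_2^+\eta=\frac{2\omega_{n-2}}{n\omega_n}=\frac1\pi .
\end{equation}
We define
$$m(r)=\int_{B_1^+}u_r\,x_1\zeta,\qquad I(r)=-\int_{B_1^+}\na u_r\cdot\na\xi .$$
Since $u$ is subharmonic, $I\ge0$. Differentiating $m(r)=r^{-n-2}\int u\,x_1\zeta(|x|/r)$ and using $\Delta\xi=-x_1((n+2)\zeta+|x|\zeta')$, we find
$$rm'(r)=\int_{B_1^+}u_r\Delta\xi=I(r)-\int_\Pi u_r\eta.$$
Let a dot denote the derivative with respect to $t=\log(1/r)$. By \eqref{pi},
\begin{equation}\label{ode}
\dot m=\frac{\alpha_+-\alpha_-}\pi-I+O(Kr^\kappa).
\end{equation}

Next fix $a\in\R$, let $f=F(x_2)+g-ax_2$, and let $h$ be the harmonic replacement of $u$ in $B_r^+$. Put
$$E(r)^2=\min_{M\in\R}\fint_{B_r^+}|\na u-ae_2-Me_1|^2,\qquad d(r)^2=\fint_{B_r^+}|\na(u-h)|^2 ,$$
and let $M(r)$ be the optimal $M$. We claim that for some $\theta=\theta(n)\in(0,1)$,
\begin{equation}\label{camp}
E(\theta r)\le\tfrac12E(r)+C\big(d(r)+\|\na f\|_{L^\infty(B_r^+)}\big).
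\end{equation}
Indeed, let $H$ be the harmonic replacement of $u-ax_2-f$ in $B_r^+$. The $L^2$ average of $\na(u-ax_2-H)$ is at most $d(r)+\|\na f\|_{L^\infty(B_r^+)}$. Since $H=0$ on $B_r'$, odd reflection gives
$$\fint_{B_{\theta r}^+}|\na H-\partial_1H(0)e_1|^2\le C\theta^2\fint_{B_r^+}|\na H-M(r)e_1|^2 ,$$
and \eqref{camp} follows from the triangle inequality.

\begin{lemma}\label{bmo}
For $r\le1/2$ the function $v=u_r-m(r)x_1$ satisfies
$$\|v\|_{C^{0,1/2}(B_1^+)}+\|\na v\|_{L^2(B_1^+)}\le C,\qquad\text{and}\qquad I(r)\le C(1+|m(r)|)^{-1/2}.$$
If $u\in\mathcal H$, then $C$ depends only on $n$, $\alpha_\pm$ and an upper bound for $\Lambda$.
\end{lemma}

\begin{proof}
Take $a=0$. Since $d^2\le\Lambda$, \eqref{camp} shows that $E$ is bounded. If $u\in\mathcal H$, then $E$ is constant, so the bound is independent of $u$. By (F1), the first estimate holds with $M(2r)$ in place of $m(r)$. Integrating against $x_1\zeta$ gives $|m(r)-M(2r)|\le C$, so it holds as stated.

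We have $I=-\int\na v\cdot\na\xi\le C$. If $|m|$ is large, then $u_r\ne0$ in $\{x_1>C/|m|\}$, so $v$ is harmonic there. Without changing $I$ we may then multiply $\xi$ by a cut-off in $x_1$ that equals $1$ for $x_1\le2C/|m|$ and $0$ for $x_1\ge3C/|m|$. The product has bounded gradient and is supported in a set of measure $O(1/|m|)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

This proves the first estimate of Theorem A. It also shows that $u$ has linear growth exactly when $m$ is bounded.

\subsection{The case $\alpha_+\ne\alpha_-$}
By \eqref{ode} and Lemma \ref{bmo}, $\dot m$ is as close as we like to $(\alpha_+-\alpha_-)/\pi$ whenever $t$ and $|m|$ are large. So either $m$ is bounded, or it tends to infinity with the sign of $\alpha_+-\alpha_-$. In the second case $\dot m\to(\alpha_+-\alpha_-)/\pi$, which gives \eqref{rates}.

\subsection{The case $\alpha_+=\alpha_-=\alpha$}
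Now $-C\le\dot m\le Ce^{-\kappa t}$. Suppose that $m$ is unbounded. Then $m\to-\infty$, $|m|\le Ct$, and $m(\theta r)/m(r)\to1$. Put
$$P=m(r)x_1+\alpha x_2,\qquad v=u_r-P,\qquad \sigma(r)=\sup_{B_1^+}|v|\le C.$$
We first show that
\begin{equation}\label{small}
\sigma(r)\to0,\qquad \int_{B_1^+}|\na v|^2=o(1/|m|).
\end{equation}
By the maximum principle, the harmonic replacement of $u_r$ in $B_1^+$ also lies within $\sigma$ of $P$. So the set in \eqref{replace} is contained in $\{|P|\le\sigma\}$, and
$$d(r)^2\le C\sigma(r)/|m(r)|.$$
Use \eqref{camp} with $a=\alpha$, so that $f=g$. It gives $E(r)\to0$. By Poincar\'e's inequality, $u_r-M(r)x_1-\alpha x_2$ has $H^1(B_1^+)$ norm at most $C(E(r)+r^\kappa)$. The same bound then holds for $|m(r)-M(r)|$, and hence for $\|v\|_{H^1}$. As $v$ is uniformly H\"older continuous, $\sigma\to0$.

Consequently $|m|d^2\to0$. By \eqref{camp}, $\tilde E=|m|^{1/2}E$ satisfies $\tilde E(\theta r)\le\frac34\tilde E(r)+o(1)$. Thus $\tilde E\to0$, and \eqref{small} is proved.

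Now insert $u_r=P+v$ in \eqref{inner} with $i=1$ and $\xi=x_1\eta$. The terms quadratic in $\na P$ integrate to zero. The terms linear in $\na v$ are
$$2\alpha\int(\partial_2v\,\partial_1\xi-\partial_1v\,\partial_2\xi)-2m\int\na v\cdot\na\xi=2mI,$$
because $\xi\in H_0^1(B_1^+)$. Hence, by \eqref{small},
$$2mI+\Lambda\int_{\{u_r>0\}}\partial_1\xi=o(1/|m|).$$
In $B_1^+$, the set $\{u_r>0\}$ differs from $\{0<x_1<\alpha x_2/|m|\}$ by a set of measure at most $C\sigma/|m|$. Integrating in $x_1$ and using \eqref{pi}, we get
$$\int_{\{u_r>0\}}\partial_1\xi=\frac{\alpha+o(1)}{\pi|m|},\qquad\text{so that}\qquad m^2I\to\frac{\alpha\Lambda}{2\pi}.$$
By \eqref{ode}, $\frac d{dt}m^3\to-3\alpha\Lambda/(2\pi)$. This is \eqref{rates}.

\subsection{Linear growth}\label{lin}
Suppose that $m$ is bounded. By Lemma \ref{bmo} and (F2), blow-ups exist. Each blow-up $u_0$ is a global minimizer with $g=0$, $|u_0|\le C|x|$ and $\fint_{B_R^+}|\na u_0|^2\le C$ for all $R$. By (F2) and (F3), the subsequential limits of $(u_0)_r$, as $r\to0$ or $r\to\infty$, belong to $\mathcal H$. By a diagonal argument they are blow-ups of $u$ as well. Thus
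\begin{equation}\label{hom}
\text{if $u$ has linear growth, then some blow-up of $u$ belongs to }\mathcal H .
\end{equation}
We already know that $v_S\in\mathcal H$ when $0<D\le\Lambda$. So the next proposition completes the proof of Theorem A.

\begin{prop}\label{cones}
Let $u\in\mathcal H$. Then $0<D\le\Lambda$ and
$$k_-:=\sup\{k:u\ge V_k\}\in[-\gamma,\gamma].$$
If $u\le V_k$ for some $k<\gamma$, then $u=v_S$.
\end{prop}

\begin{proof}
Since $m$ is constant, \eqref{ode} gives $(\alpha_+-\alpha_-)/\pi=I\ge0$. If $I=0$, then $u$ is harmonic near the origin, and hence everywhere. In that case $u-\alpha_+x_2$ vanishes on $\Pi$, so $u=V_k$ for some $k$. This is impossible because $s(k)=\Lambda\ne0$. Thus $D>0$.

If $\alpha_-=0$, then (F6) applies to $u^-$, which vanishes near $e_2$; so $u\ge0$. Whether or not $\alpha_-=0$, Lemma \ref{comp} $\bf2^\circ$ now gives $u\ge F(x_2-Mh_1)$ in $B_1^+$ for large $M$. Rescaling at the origin, we obtain $u\ge V_{-nM}$. So $k_-$ is finite and $u\ge V_{k_-}$.

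If $s(k_-)<0$, then Lemma \ref{step} with $\sigma=0$ and homogeneity give $u\ge V_{k_-+\e}$ for some $\e>0$, a contradiction. Therefore $s(k_-)\ge0$, that is, $D\le\Lambda$ and $|k_-|\le\gamma$.

Finally, suppose that $k_+=\inf\{k:u\le V_k\}<\gamma$. Lemma \ref{step} excludes $s(k_+)>0$ in the same way. So $k_+\le-\gamma$ and $u=v_S$.
\end{proof}

\section{The linearized problem}

From now on $0<D\le\Lambda$. Fix $k$ and write $\ell=\ell_k$. Let $A=\alpha_\pm^2$ on $\{\pm\ell>0\}$. Let $\Omega=\R^n_+$ if $\alpha_->0$, and $\Omega=\R^n_+\cap\{\ell>0\}$ if $\alpha_-=0$. The linearized problem is to find $w\in H^1(\Omega\cap B_{3/4})$, vanishing on $\Pi$, such that
\begin{equation}\label{linear}
\int_\Omega A\na w\cdot\na\xi=-\frac{\lambda}{2|\na\ell|}\int_{\{\ell=0\}}\xi\qquad\text{for all }\xi\in H_0^1(B_{3/4}^+).
\end{equation}

\subsection{Convergence up to the edge}

\begin{lemma}\label{conv}
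Let $\e_j\to0$ and $k_j\to k$. Let $u_j$ be minimizers in $B_1^+$ with parameters $\Lambda_j$ such that
$$\big(\Lambda_j-D(1+k_j^2)\big)/\e_j\to\lambda\in\R.$$
Suppose that $u_j$ is $\e_j$-close to $\ell_{k_j}$ in $B_1^+$ and $o(\e_j)$-close to $x_2$ on $B_1'$. Then, along a subsequence, there is a continuous solution $w$ of \eqref{linear}, with $|w|\le1$, that has the following property. If $r\le1/2$, $\psi$ is continuous, and $\psi>w$ on $\overline\Omega\cap\overline{B_r}$, then
$$u_j\le F(\ell_{k_j}+\e_j\psi)\quad\text{in }B_r^+\text{ for large }j.$$
If $\psi<w$ on that set, the reverse inequality holds.
\end{lemma}

\begin{proof}
\emph{Away from the edge.} On $\{\pm u_j>0\}$ put $w_j=(u_j/\alpha_\pm-\ell_{k_j})/\e_j$, so that $|w_j|\le1$. Near points with $\ell\ne0$ the $w_j$ are harmonic, and their values on $\Pi$ tend to zero uniformly.

Near interior points of $\{\ell=0\}$ we apply (F4) with $b=\alpha_-$ and $a=\alpha_++O(\e_j)$, chosen so that $(a^2-b^2)(1+k_j^2)=\Lambda_j$. It bounds $w_j$ in $C^{1,\beta_0}$ up to $\Gamma(u_j)$ from each side. The two sides agree on $\Gamma(u_j)$, where $w_j=-\ell_{k_j}/\e_j$.

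So a subsequence converges away from $\Pi_0$ to a continuous, piecewise harmonic function $w$ that vanishes on $\Pi\setminus\Pi_0$. Expanding the free boundary condition to first order in $\e_j$ gives
$$2\big(\alpha_+^2\na w|_{\{\ell>0\}}-\alpha_-^2\na w|_{\{\ell<0\}}\big)\cdot\na\ell=\lambda\quad\text{on }\{\ell=0\}.$$
This is \eqref{linear} for test functions vanishing near $\Pi_0$.

Since $\Pi_0$ has codimension two, there are cut-offs $\eta_i$ with bounded Dirichlet integrals that vanish near $\Pi_0\cup\partial B_1$ and tend to $1$ in $B_{3/4}\setminus\Pi_0$. Testing with $w\eta_i^2$ shows that $w\in H^1(\Omega\cap B_{3/4})$. Hence $w$ solves \eqref{linear}. By De Giorgi's boundary estimate (after even reflection in $\{\ell=0\}$ if $\alpha_-=0$), $w$ is continuous up to $\Pi_0$ and vanishes there.

By a covering argument it remains to prove the following for each $z\in\overline\Omega\cap\overline{B_{1/2}}$ and $\delta>0$:
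\begin{equation}\label{local}
u_j\text{ is $4\delta\e_j$-close to }\ell_{k_j}+\e_jw(z)\text{ in a fixed neighborhood of $z$, for large }j.
\end{equation}
(Near points outside $\overline\Omega$, both $u_j$ and $F(\ell_{k_j}+\e_j\psi)$ vanish.) The convergence above gives \eqref{local} at every $z\in(\overline\Omega\cap B_1)\setminus\Pi_0$.

\emph{At the edge.} Let $z\in\Pi_0\cap\overline{B_{1/2}}$ and $M=(|\lambda|+1)/D$. Put
$$Z=\{x_1>0,\ \rho<\tau,\ |x''-z''|<1/8\},\qquad h=2\delta+64|x''-z''|^2-64n\rho^2-M\ell_{k_j}.$$
Then $\Delta h<0$. Fix $\tau$ so small that in $\overline Z$
$$|w|<\delta,\qquad|64n\rho^2+M\ell_{k_j}|<\delta,\qquad \na\ell_{k_j}\cdot\na h=-128n\ell_{k_j}-M(1+k_j^2)\le-M/2 .$$
We have $h\ge\delta$ in $\overline Z$, and $h\ge1$ where $|x''-z''|=1/8$. Use \eqref{local} on $\{\rho=\tau\}$ and the hypotheses on the rest of $\partial Z$. For large $j$ they give
\begin{equation}\label{tube}
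F(\ell_{k_j}-\e_jh)\le u_j\le F(\ell_{k_j}+\e_jh)
\end{equation}
on $\partial Z$. By the choice of $M$, for large $j$,
$$D|\na(\ell_{k_j}+\e_jh)|^2<\Lambda_j<D|\na(\ell_{k_j}-\e_jh)|^2\quad\text{in }Z.$$
So Lemma \ref{comp} gives \eqref{tube} in $Z$. Since $h\le4\delta$ near $z$ and $w(z)=0$, this proves \eqref{local}.
\end{proof}

\subsection{The exponents}
Let $\lambda=0$. The wedge $\{\ell>0\}$ has opening $\vartheta_*$, where $\cot\vartheta_*=-k$. The solutions of the form $\rho^\mu\psi(\vartheta)$ are given by
$$(A\psi')'+\mu^2A\psi=0,\qquad\psi(0)=\psi(\pi)=0.$$
If $\alpha_-=0$, the interval is $(0,\vartheta_*)$ and the second condition is $\psi'(\vartheta_*)=0$. Let $0<\mu_1<\mu_2<\dots$ be the admissible values of $\mu$, and let $\Psi=\rho^{\mu_1}\psi_1$ be the positive solution. We claim that
\begin{equation}\label{sign}
\mu_2>1,\qquad \operatorname{sign}(\mu_1-1)=-\operatorname{sign}k .
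\end{equation}
If $\alpha_-=0$, this follows from $\mu_i=(2i-1)\pi/(2\vartheta_*)$. If $\alpha_->0$, let $\bar\mu=\pi/\max(\vartheta_*,\pi-\vartheta_*)>1$. The $\mu_i$ in $(0,\bar\mu)$ are the zeros of
$$\alpha_+^2\cot(\mu\vartheta_*)+\alpha_-^2\cot(\mu(\pi-\vartheta_*)).$$
This function decreases from $+\infty$ to $-\infty$ on $(0,\bar\mu)$ and equals $-Dk$ at $\mu=1$. So \eqref{sign} holds. For $\gamma>0$ we define
\begin{equation}\label{mu}
\mu_S=\mu_1\quad(k=-\gamma),\qquad\qquad\mu_L=\min(\mu_2,\mu_1+1)\quad(k=\gamma).
\end{equation}

\begin{lemma}\label{expand}
Let $w$ solve \eqref{linear} with $\lambda=0$ and $|w|\le1$. The following hold in $\Omega\cap B_{1/2}$, with $C_0$ independent of $w$.
\begin{itemize}
\item[$\bf1^\circ$] If $k=-\gamma<0$, then $|w|\le C_0|x|^{\mu_S}$.
\item[$\bf2^\circ$] If $k=\gamma>0$, then $|w-c\Psi|\le C_0|x|^{\mu_L}$ for some $c\in\R$. Moreover $\Psi\ge x_1/C_0$.
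\item[$\bf3^\circ$] If $k=0$ and $w$ is homogeneous of degree one, then $w=cx_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $w$ in eigenfunctions on $\Omega\cap\partial B_1$, orthogonal with weight $A$. This writes $w$ as a sum of homogeneous solutions. Let $\Phi$ be a homogeneous solution of degree $\mu$, and let $i\ge3$. By difference quotients, $\partial_i\Phi$ is again an $H^1$ solution, of degree $\mu-1$. So it vanishes if $\mu-1$ is below the lowest degree. Hence the lowest degree is $\mu_1$, and the only homogeneous solutions of degree less than $\min(\mu_2,\mu_1+1)$ are the multiples of $\Psi$.

Orthogonality now gives the bounds in $\bf1^\circ$ and $\bf2^\circ$ for $L^2$ averages over $B_r$. The local boundedness estimate makes them pointwise. The lower bound for $\Psi$ follows from $\mu_1<1$ and $\psi_1\ge\sin\vartheta/C$. In case $\bf3^\circ$ we have $\mu_1=1$ and $\Psi=x_1$.
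\end{proof}

\section{Proof of Theorem B}

The inequality $u\ge v_S$ is part of Proposition \ref{cones}.

\subsection{Two-dimensional solutions}
Write $u=\rho\psi(\vartheta)$. Then $\psi''+\psi=0$ where $\psi\ne0$, and $\psi(0)=\alpha_+>0$. Consecutive zeros of a solution of this equation are at distance $\pi$. Hence $\{\psi>0\}=[0,\vartheta_1)$ with $\vartheta_1<\pi$. Likewise $\{\psi<0\}$ is empty if $\alpha_-=0$, and equals $(\vartheta_2,\pi]$ otherwise. In the second case subharmonicity forces $\vartheta_1=\vartheta_2$. So $u=V_k$, and $s(k)=0$.

\subsection{Solutions on one side of $v_L$}
Let $\ell=\ell_\gamma$ and suppose $u\not\equiv v_L$. For either sign of $u-v_L$, the function $|u-v_L|$ is superharmonic in $\{\ell>0\}$ and subharmonic in $\{\ell<0\}$. If it vanished at a point of the first wedge, it would vanish in that whole wedge. It would then be subharmonic in $\R^n_+$, and zero by (F6). So it is positive on a small closed ball $\overline B$ centered at $y=e_1+e_2$.

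Let $G$ be the Green function of $\R^n_+$ with pole $y$, and let $y^*=-e_1+e_2$. With a suitable normalization,
\begin{equation}\label{green}
\na\ell\cdot\na G=\big(\ell(y)-\ell(x)\big)\big(|x-y|^{-n}-|x-y^*|^{-n}\big)+2\gamma|x-y^*|^{-n}.
\end{equation}
Outside $B$ we have $|\na G|\le C|x-y^*|^{-n}\le C$, and $G\to0$ at infinity. We apply Lemma \ref{comp} in $B_R^+\setminus\overline B$, with $\delta>0$ small and fixed, $\sigma>0$ arbitrary, and $R$ large depending on $\sigma$.

Suppose $u\ge v_L$, and take $\phi=\ell+\delta G-\sigma$. Where $u\le0$ we have $\ell\le0$, so \eqref{green} is positive and $D|\na\phi|^2>\Lambda$. Letting $\sigma\to0$ we get $u\ge F(\ell+\delta G)$ outside $B$. Since $\partial_1G(0)>0$, rescaling at the origin gives $u\ge V_k$ with $k>\gamma$. This contradicts Proposition \ref{cones}. In particular, since $u\ge v_S$ always holds,
\begin{equation}\label{critical}
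\mathcal H=\{V_0\}\quad\text{if }\gamma=0.
\end{equation}

Suppose now that $u\le v_L$ and $\gamma>0$, and take $\phi=\ell-\delta G+\sigma$. Where $\phi\le0$ we have $\ell\le\delta G<\ell(y)$. There \eqref{green} is at least $2\gamma|x-y^*|^{-n}$, so $D|\na\phi|^2<\Lambda$. As before we obtain $u\le V_k$ with $k<\gamma$. By Proposition \ref{cones}, $u=v_S$.

\subsection{Small $\gamma$}
Fix $\alpha_\pm$. If $\bf3^\circ$ fails, there are $\Lambda_j\to D$ and homogeneous solutions $u_j$ for these parameters, none of the form $V_k$. For each of them $I=(\alpha_+-\alpha_-)/\pi>0$. So Lemma \ref{bmo} bounds $m$, and then the $H^1$ norm, uniformly in $j$. By (F2) and \eqref{critical}, $u_j\to V_0$.

Let $\e_j$ be the least number such that $u_j$ is $\e_j$-close in $B_1^+$ to some $\ell_{k_j}$ with $|k_j|\le1$. Then $\e_j>0$. By (F5), $\e_j\to0$, and so $k_j\to0$.

Put $s_j=\Lambda_j-D(1+k_j^2)$. If $s_j\ge3N\e_j$ and $j$ is large, Lemma \ref{step} and homogeneity give $u_j\le V_{k_j-3\e_j}$. At the point $(e_1+e_2)/2$ this contradicts $u_j\ge F(\ell_{k_j}-\e_j)$. The case $s_j\le-3N\e_j$ is excluded in the same way. So $s_j/\e_j\to\lambda\in\R$ along a subsequence. Lemma \ref{conv} then gives a solution $w$ of \eqref{linear} with $k=0$. It is homogeneous of degree one, because the $w_j$ are.

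Let $\eta\ge0$ be a nonzero radial cut-off supported in $B_{3/4}$. By homogeneity $x_1\na w\cdot\na\eta=w\,\partial_1\eta$. Since $A$ does not depend on $x_1$ and $w=0$ on $\Pi$,
$$\int_\Omega A\na w\cdot\na(x_1\eta)=\int_\Omega A\,\partial_1(w\eta)=0 .$$
Thus $\lambda=0$, and $w=cx_1$ by Lemma \ref{expand}. By Lemma \ref{conv}, $u_j$ is $\e_j/4$-close to $\ell_{k_j+c\e_j}$ in $B_{1/2}^+$ for large $j$. By homogeneity it is $\e_j/2$-close in $B_1^+$. This contradicts the choice of $\e_j$. \qed

\section{Proof of Theorem C}

At $v_L$ the linearized problem has the mode $\Psi$, of degree less than one. The next proof uses Corollary \ref{trap} to show that this mode is absent when $v_L$ is a blow-up.

\begin{lemma}\label{improve}
Let $\gamma>0$ and let $k,\mu,\beta$ be as in Theorem C. There are $\theta,\e_0\in(0,1/2)$, independent of $u$, with the following property. Let $u\in\mathcal P(K)$ be $\e$-close to $\ell_k$ in $B_1^+$, with $0<\e\le\e_0$ and $K\le\e_0\e$. If $k=\gamma$, assume also that $v_L$ is a blow-up of $u$. Then $u_\theta$ is $\theta^\beta\e$-close to $\ell_k$ in $B_1^+$.
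\end{lemma}

\begin{proof}
Fix $\theta$ with $C_0\theta^\mu<\theta^{1+\beta}$. If no $\e_0$ works, there are counterexamples $u_j$ with $\e_j\to0$ and $K_j=o(\e_j)$. Let $w$ be given by Lemma \ref{conv}; here $\lambda=0$. It suffices to show that $|w|\le C_0|x|^\mu$, for then Lemma \ref{conv} with $r=\theta$ and $\psi=\pm\theta^{1+\beta}$ gives a contradiction. If $k=-\gamma$, this bound is Lemma \ref{expand} $\bf1^\circ$. If $k=\gamma$, we must show that $c=0$ in Lemma \ref{expand} $\bf2^\circ$.

Suppose $c<0$. Then $w\le-c'x_1+C_0|x|^\mu$ with $c'>0$. Fix $r\le1/2$ so small that $2NC_0r^{\mu-1}\le D\gamma c'$, where $N$ corresponds to $k_0=\gamma+1$. By Lemma \ref{conv}, for large $j$,
$$(u_j)_r\le F(\ell_{k_j}+\tilde\e_j)\ \text{ in }B_1^+,\qquad k_j=\gamma-c'\e_j,\quad\tilde\e_j=2C_0r^{\mu-1}\e_j .$$
Moreover $s(k_j)\ge D\gamma c'\e_j\ge N\tilde\e_j$ and $K_j=o(\tilde\e_j)$. By Corollary \ref{trap}, all blow-ups of $u_j$ lie below $V_{k_j}$. This is impossible, since $v_L$ is one of them. If $c>0$, the same argument puts all blow-ups above $V_{\gamma+c'\e_j}$, which is again impossible.
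\end{proof}

\emph{Proof of $\bf1^\circ$.} Let $\gamma>0$. By (F5) there is $r$ such that $u_r$ is $\e_0$-close to $\ell_k$ in $B_1^+$ and $Kr^\kappa\le\e_0^2$. Since $\beta\le\kappa$, Lemma \ref{improve} can be iterated. So $u_{\theta^ir}$ is $\theta^{i\beta}\e_0$-close to $\ell_k$ for all $i$. This is \eqref{power}, and it implies that the blow-up is unique.

Let $\gamma=0$. Since a blow-up exists, $u$ has linear growth by Theorem A. Let $u_0$ be any blow-up. By Section \ref{lin} and \eqref{critical}, $(u_0)_r\to V_0$ both as $r\to0$ and as $r\to\infty$. Hence $W(r,u_0,0)$ is constant, $u_0\in\mathcal H$, and $u_0=V_0$. The claim now follows from (F5).

\emph{Proof of $\bf2^\circ$.} For $k=-\gamma$, Lemma \ref{improve} has no hypothesis on blow-ups. Since $g=0$, the iteration applies with the same constants at all points of $\Pi_0$ near the origin. So \eqref{power} holds near the origin with $\rho$ in place of $|x|$.

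Apply (F4) in balls centered on $\{\ell_k=0\}$ with radius a small multiple of $\rho$. In each ball $\Gamma(u)$ is a graph over $\{\ell_k=0\}$. Its gradient is $O(\rho^\beta)$ and has $C^{0,\beta_0}$ seminorm $O(\rho^{\beta-\beta_0})$. Hence the graph is $C^{1,\beta'}$ up to $\Pi_0$, with $\beta'=\min(\beta,\beta_0)$. \qed

\section{Proof of Theorem D}

If the origin is not logarithmic, then $u$ has linear growth by Theorem A, and some blow-up lies in $\mathcal H$ by \eqref{hom}. So $\bf1^\circ$ follows from Theorem B.

For $\bf2^\circ$ we use the Federer--Almgren dimension reduction. Let $\Sigma$ be the exceptional set. For $y\in\Pi_0\cap B_1$ put $\Theta(y)=\lim_{r\to0}W(r,u,y)\in[-\infty,\infty)$. At points of $\Sigma$ the growth is linear, so $\Theta$ is finite there.

Let $z\in\Sigma$ and $\delta>0$. We claim that there is $\e>0$ such that, for each $r<\e$, the set
$$\{y\in\Pi_0\cap B_r(z):\Theta(y)\ge\Theta(z)-\e\}$$
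lies within distance $\delta r$ of an $(n-3)$-dimensional affine subspace through $z$.

Suppose this fails along $r_j<\e_j\to0$. We may assume that $u(z+r_jx)/r_j\to u_0\in\mathcal H$, with $W(\cdot,u_0,0)\equiv\Theta(z)$. Let $T\subset\Pi_0$ be the subspace of directions along which $u_0$ is constant. Since $z$ is not regular, $\dim T\le n-3$ by Theorem B $\bf1^\circ$. So there are $y_j\in\Pi_0$ with $\Theta(y_j)\ge\Theta(z)-\e_j$ and, along a subsequence, $(y_j-z)/r_j\to y\notin T$. For every $R>0$,
$$W(R,u_0,y)=\lim_jW(Rr_j,u,y_j)\ge\Theta(z).$$
On the other hand, $W(R,u_0,y)=W(1,u_0,y/R)\to\Theta(z)$ as $R\to\infty$. By (F3), $u_0$ is homogeneous about $y$ as well as about $0$. Hence $y\in T$, a contradiction.

For fixed $\delta$, split $\Sigma$ into countably many sets such that, on each of them, a single $\e$ works and $\Theta$ oscillates by less than $\e$. At each of its points and at all small scales, such a set is $\delta$-approximated by $(n-3)$-planes. By the covering lemma in \cite[Section 3.4]{S}, its dimension is at most $n-3+\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to0$. Hence $\dim\Sigma\le n-3$. \qed

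\section{Proof of Theorem E}

In the first case we may increase $k$ so that $|k|<\gamma$. Lemma \ref{comp} with $\phi=\ell_k$ gives $u\le V_k$ in $B_1^+$. At any point of $\Pi_0\cap B_1$ the function $m$ is then bounded above. Since $\alpha_+>\alpha_-$, Theorem A gives linear growth. By \eqref{hom} some blow-up belongs to $\mathcal H$. It lies below $V_k$, so it is $v_S$ by Proposition \ref{cones}.

In the second case Lemma \ref{comp} gives $u\ge V_k$ in $B_1^+$. By Proposition \ref{cones}, no element of $\mathcal H$ lies above $V_k$. So \eqref{hom} excludes linear growth at every point of $\Pi_0\cap B_1$. \qed

\begin{remark}
The closeness assumption in Lemma \ref{improve} is needed for a uniform estimate, even at $v_S$ (compare the last assertion of \cite[Theorem D]{KS}). Let $\alpha_->0$ and $\gamma>0$, and let $u^k$ be a minimizer equal to $V_k$ on $\partial B_1^+$, with $k<\gamma$. Its blow-up is $v_S$. Comparing $u^k$ with $V_k$ in \eqref{calib}, with $\phi=\ell_\gamma$, gives
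$$\int_{B_1^+}|\na(F^{-1}(u^k)-\ell_\gamma)|^2\le C(\gamma-k)^2.$$
Hence $u^k\to v_L$ as $k\uparrow\gamma$.
\end{remark}

\end{document}
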